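\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dg}{\operatorname{dg}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\qed}{\qquad$\blacksquare$\bigskip}

\begin{document}

\title{Sharp Normal Approximations and Robust Standard Errors in the Partially Linear Model with Any Number of Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Series estimators of the partially linear model are known to be asymptotically normal when the ratio of the number of terms to the sample size stays away from one. This paper shows that, approximation error aside, the design needs only a diverging number $r$ of residual degrees of freedom. Whatever the leverages, the error of the normal approximation is $O(r^{-1/2})$. We obtain the same rate for a feasible $t$-statistic under heteroskedasticity of unknown form, using a regularized Hadamard variance estimator that is invariant to the nuisance coefficients. The condition $r\to\infty$ is necessary and the rate is optimal. It is attained even though the minimax rate for invariant estimation of the variance is only $r^{-1/3}$.
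\end{abstract}

\textbf{JEL classification}: C12, C14, C21.\medskip

\textbf{Keywords}: partially linear model, many terms, heteroskedasticity, Berry--Esseen bound, Hadamard estimator.

\section{Introduction}

Many terms asymptotics describes least squares when the number $K$ of approximating functions is comparable to the sample size $n$. Extending \citet{DN94}, \citet{CJNa} proved that the series estimator of the partially linear model remains asymptotically normal in this regime, with a variance exceeding the classical one. Their theorem requires every leverage to be bounded away from one, so that $K/n$ is too, and their standard errors require homoskedasticity. \citet{CJNb} obtained normality in a more general model under $\limsup K/n<1$. They also showed that the Hadamard variance estimator, which goes back to \citet{HRK69}, is consistent under heteroskedasticity if all leverages stay below a constant smaller than one half.

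Larger leverages have proved harder to accommodate. The leave-out estimators of \citet{KSS20} and \citet{J22} need only leverages bounded away from one. However, they change when a linear combination of the controls is added to the outcome, and their consistency rests on restrictions on the size of the regression function. \citet{J22} remarks that invariance appears difficult to achieve when $K/n>1/2$. \citet{DSYZ} show that the Hadamard estimator does not exist when $n-K$ is smaller than about $\sqrt{2n}$, and that it is well conditioned for certain random designs with $K/n<1/2$. \citet{Chen26} treats variance estimation as a linear inverse problem, allowing clusters and singular moment matrices, and looks for weights on residual products that reproduce the variance exactly.

This paper removes all restrictions on the design of the partially linear model, other than a diverging number $r$ of residual degrees of freedom and small approximation errors. Leverages may approach or equal one, $K/n$ may tend to one at any speed, and $K$ may exceed $n$. Under the moment conditions of \citet{CJNa}, we first turn their distributional result into a finite sample bound of order $r^{-1/2}$ that holds for every design. We then prove, as our main result, a bound of the same order for a feasible $t$-statistic under heteroskedasticity of unknown form. The variance estimator is invariant, and it is consistent on the whole range $r\to\infty$. To our knowledge, neither the consistency result nor the rate was previously available for arbitrary designs.

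Lower bounds show that these results are sharp. They also locate the barrier at leverage one half. It disappears when the series approximates the conditional mean of the regressor of interest, as it does in the partially linear model. Without such an approximation, no invariant estimator is consistent in general.

The rest of the paper has four parts. Section \ref{s:structure} introduces the variance estimator and three examples. Section \ref{s:results} states the results, Section \ref{s:conclusion} concludes, and the appendix contains the proofs.

\section{A Structure Shared by All Designs}\label{s:structure}

Consider the model
\[
y_i=x_i'\beta_0+g(z_i)+\varepsilon_i,\qquad \E[\varepsilon_i|x_i,z_i]=0,\qquad i=1,\dots,n,
\]
where $x_i\in\mathbb{R}^d$. Set $h_i=\E[x_i|z_i]$, $v_i=x_i-h_i$ and $s_i=\E[\varepsilon_i^2|x_i,z_i]$. Let $Y,X,Z,G,H,V,\varepsilon$ stack $y_i,x_i',z_i',g(z_i),h_i',v_i',\varepsilon_i$, and let $S=\operatorname{diag}(s_1,\dots,s_n)$.

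Let $P_K$ be an $n\times K$ matrix of controls that is a function of $Z$, and let $M$ be the projection onto the orthogonal complement of its columns. We call $M$ the design, and assume only that
\[
r=\tr M=n-\operatorname{rank}(P_K)\ge1.
\]
An observation with $M_{ii}=0$ has a zero row and column in $M$. It affects none of the statistics below and is discarded. The series estimator and its residuals are
\[
\hat\beta=\hat\Gamma^{-1}X'MY/r,\qquad \hat\Gamma=X'MX/r,\qquad \hat\varepsilon=M(Y-X\hat\beta),
\]
and $\hat v_i'$ denotes row $i$ of $MX$. Statistics are set to zero when undefined. Writing $\|\cdot\|$ for the Euclidean or Frobenius norm, we measure approximation error by
\[
\delta=\frac{\|MG\|+\|MH\|}{\sqrt r},\qquad b=\frac{\|MG\|\,\|MH\|}{\sqrt r}.
\]

Let $A=M\odot M$ be the entrywise square of $M$ and let $D=\operatorname{diag}(M_{11},\dots,M_{nn})$. For $\lambda>0$, put $R=(A+\lambda D)^{-1}$, which always exists, and define
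\begin{equation}\label{e:est}
\hat\Sigma=\frac{1+\lambda}{r}\sum_{1\le i,j\le n}R_{ij}\,\hat v_i\hat v_i'\,\hat\varepsilon_j^2,\qquad \hat\Omega=\hat\Gamma^{-1}\hat\Sigma\hat\Gamma^{-1}.
\end{equation}
As $\lambda\to\infty$ this becomes the HC2 estimator of \citet{MW85}, computed with $M$. As $\lambda\to0$ it becomes the Hadamard estimator, if the latter exists. It is unchanged when a linear combination of the columns of $P_K$ and $X$ is added to $Y$.

Ridge regularization is a standard device. The choice of $D$ as the penalty matters because $D^{-1}A$ has trace $r$ for every design, which gives the following bounds.

\begin{lemma}\label{l:algebra}
For every design and every $\lambda>0$:
\begin{itemize}
\item[(a)] $0\preceq A\preceq D$ and $0\preceq A-ARA\preceq\lambda D$;
\item[(b)] the eigenvalues of $RA$ lie in $[0,1]$, and $\tr(RA)\le r/\lambda$;
\item[(c)] $(RAR)_{ii}\le\lambda^{-2}$ for all $i$, and $\|ARw\|^2\le w'D^{-1}w$ for all $w$.
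\end{itemize}
\end{lemma}

To see informally how the lemma is used, let $d=1$ and $G=H=0$, and suppose that $\tau_i=\E[v_i^2|z_i]$ and $s_i$ depend on $z_i$ alone. The variance of $X'M\varepsilon$ is then $\tau'As$, while the entrywise squares of $MX$ and $M\varepsilon$ have means $A\tau$ and $As$. Thus $r\hat\Sigma$ is centered near $\tau'ARAs$. Part (a) suggests a relative bias of order $\lambda$, and part (b) a relative variance of order $(\lambda r)^{-1}$. The individual $s_i$ need not be identified, because the directions that $A$ annihilates do not enter the target.

\subsection*{Example 1: ``Many Terms''}

Suppose the sample is i.i.d., and that $g$ and $\E[x_i|z_i=\cdot\,]$ can be approximated by the first $K$ functions of a basis with mean square errors $O(K^{-2\alpha_g})$ and $O(K^{-2\alpha_h})$, where $\alpha_g,\alpha_h>0$. Then
\begin{equation}\label{e:approx}
\E\|MG\|^2=O(nK^{-2\alpha_g}),\qquad \E\|MH\|^2=O(nK^{-2\alpha_h}).
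\end{equation}
The conditions of \citet{CJNa} imply $\limsup K/n<1$ and $K^{2(\alpha_g+\alpha_h)}/n\to\infty$. In that case $r$ is of order $n$, $b=o_p(1)$, and $\delta=O_p(n^{-c})$ for some $c>0$.

\subsection*{Example 2: ``Nearly Saturated Regressions''}

Keep (\ref{e:approx}), but let $n/2\le K<n$ and $\alpha_g,\alpha_h\ge1/2$. Then $\E\|MG\|^2+\E\|MH\|^2=O(1)$ and $r\ge n-K$. Hence $\E[\delta+b]=O((n-K)^{-1/2})$, however slowly $n-K$ diverges.

\subsection*{Example 3: ``More Terms than Observations''}

Let the $z_i$ be i.i.d.\ on $[0,1]^{d_z}$ with a density bounded above and away from zero. Let $g$ and $\E[x_i|z_i=\cdot\,]$ be H\"older continuous with exponents $d_z\alpha_g$ and $d_z\alpha_h$ in $(0,1]$. Take as controls the indicators of a partition into $K\ge n$ congruent cubes, with $n^2/K\to\infty$.

Here $r$ is $n$ minus the number of occupied cubes, and it has exact order $n^2/K$ in probability. Indeed, $r$ is at most the number of pairs sharing a cube. Conversely, either the first half of the sample occupies fewer than $n/4$ cubes, or each remaining observation falls into one of those cubes with probability at least of order $n/K$. At most $2r$ observations share their cube with another, so
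\[
\delta=O(K^{-\min(\alpha_g,\alpha_h)}),\qquad b=O_p(nK^{-1/2-\alpha_g-\alpha_h}).
\]
A choice of $K$ with $r\to_p\infty$ and $b\to_p0$ therefore exists for all $\alpha_g,\alpha_h>0$, whereas Example 1 needs $\alpha_g+\alpha_h>1/2$. The use of close pairs at low smoothness is familiar from \citet{RLTV08}.

\section{Many Terms Asymptotics without Design Restrictions}\label{s:results}

We retain the moment conditions of \citet{CJNa}, and drop their rank and leverage conditions.

\begin{description}
\item[Assumption PLM] There is a $C_0<\infty$ such that:

(a) $(y_i,x_i',z_i')'$, $i=1,\dots,n$, are independent;

(b) $\E[\varepsilon_i^4|x_i,z_i]\le C_0$ and $\E[\|v_i\|^4|z_i]\le C_0$;

(c) $s_i\ge1/C_0$ and $\E[v_iv_i'|z_i]\succeq I_d/C_0$.
\end{description}

The distributions may depend on $i$ and $n$, and $s_i$ may depend on $x_i$ in any way. From now on, $C$ denotes a constant depending only on $C_0$ and $d$.

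\subsection{Asymptotic Distribution}

Define
\[
\Gamma=\frac1r\sum_{i}M_{ii}\E[v_iv_i'|Z],\qquad \Sigma=\frac1r\sum_{i,j}M_{ij}^2\E[v_iv_i'\varepsilon_j^2|Z],\qquad \Omega=\Gamma^{-1}\Sigma\Gamma^{-1}.
\]
These are the matrices of \citet{CJNa} with $r$ in place of $n$, and the change cancels in $\Omega^{-1/2}\sqrt r(\hat\beta-\beta_0)$. Their eigenvalues lie in $[1/C,C]$, because $\sum_jM_{ij}^2=M_{ii}$. Let $\bar\Sigma=X'MSMX/r$ be the variance of $X'M\varepsilon/\sqrt r$ given $(X,Z)$.

\begin{lemma}\label{l:moments}
Suppose Assumption PLM holds and $\delta\le1$. Then each of
\[
\|\hat\Gamma-\Gamma\|,\qquad \|\bar\Sigma-\Sigma\|,\qquad \frac{\|X'MG\|}{\sqrt r},\qquad \frac1r\Big(\sum_i\|\hat v_i\|^4\Big)^{1/2}
\]
has expectation, given $Z$, at most $C(r^{-1/2}+\delta+b)$.
\end{lemma}

With this lemma in hand, one can apply a Berry--Esseen theorem conditionally on the regressors, as \citet[Section 5]{LBE18} do for fixed designs.

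\begin{theorem}\label{t:oracle}
Under Assumption PLM, for every design and every convex set $\mathcal{C}\subset\mathbb{R}^d$,
\[
\big|\Pp[\Omega^{-1/2}\sqrt r(\hat\beta-\beta_0)\in\mathcal{C}\,|\,Z]-\Pp[\mathcal{N}(0,I_d)\in\mathcal{C}]\big|\le C(r^{-1/2}+\delta+b).
\]
\end{theorem}

Asymptotic normality thus holds whenever $r\to\infty$ and $\delta+b\to0$ in probability. Example 1 recovers the distributional theorem of \citet{CJNa} without a leverage condition. Examples 2 and 3 lie outside both that theorem and the framework of \citet{CJNb} when $K/n\to1$ or $K\ge n$.

\subsection{Asymptotic Variance Estimation under Heteroskedasticity}

For a nonrandom $c\ne0$, consider the $t$-statistic
\[
T=\frac{\sqrt r\,c'(\hat\beta-\beta_0)}{(c'\hat\Omega c)^{1/2}}.
\]
Balancing the bias of $\hat\Sigma$ against its standard deviation gives an error of order $r^{-1/3}$. For the distribution of $T$ one can do better, because the noise in the denominator enters only through its variance. The next lemma makes this precise. Its proof uses Stein's method with the monotonicity argument of \citet{SZ19}; see \citet{LSZ23} for other bounds for studentized statistics. We write $|\cdot|_p$ for the $\ell_p$ norm and $\dg N$ for the vector of diagonal entries of $N$.

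\begin{lemma}\label{l:stein}
Let $\eta_1,\dots,\eta_n$ be independent with mean zero, variance one and fourth moments at most $C_1$. Let $a$ be a unit vector, $N$ a symmetric matrix, $\ell$ a vector, and $\mu,\kappa$ scalars. Set
\[
\gamma=|a|_4^2+\|N\|^2+\|Na\|+\|\dg N\|+\|\ell\|+|\mu|+|\tr N+\kappa-1|.
\]
Then, with a constant $C_2$ depending only on $C_1$,
\[
\sup_t\Big|\Pp\Big[\frac{a'\eta+\mu}{(\eta'N\eta+\ell'\eta+\kappa)^{1/2}}\le t\Big]-\Phi(t)\Big|\le C_2\gamma,
\]
however the ratio is defined when $\eta'N\eta+\ell'\eta+\kappa\le0$.
\end{lemma}

To state the main result, let $\Lambda$ be the smaller of $\sqrt{\lambda r}$ and the largest absolute row sum of $\lambda RD$. It can be computed from the design.

\begin{theorem}\label{t:main}
Suppose Assumption PLM holds. For any design and any $\lambda\in[1/r,1]$ that is a function of $Z$, let
\[
\rho=\lambda+\frac1{\lambda r}+\delta+b+\Lambda\delta^2.
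\]
Then
\begin{align}
\sup_t\big|\Pp[T\le t\,|\,Z]-\Phi(t)\big|&\le C\rho,\label{e:main1}\\
\E\big[\min\{1,\|\hat\Sigma-\Sigma\|\}\,\big|\,Z\big]&\le C\{\rho+(\lambda r)^{-1/2}\}.\label{e:main2}
\end{align}
\end{theorem}

The following corollary records three choices of $\lambda$.

\begin{corollary}\label{c:choice}
Suppose Assumption PLM holds.
\begin{itemize}
\item[(a)] Let $\lambda=r^{-1/2}$. If $\delta\le r^{-1/4}$, or if $\min_iM_{ii}\ge1/2$, then the left side of (\ref{e:main1}) is at most $C(r^{-1/2}+\delta+b)$.
\item[(b)] The same bound holds for every design with $\delta\le1$ if $\lambda r=\min\{\sqrt r,\delta^{-2}\}$.
\item[(c)] Let $\lambda=(1+\log r)/r$. If $r\to\infty$, $b\to0$ and $\delta^4\log r\to0$ in probability, then $\hat\Sigma-\Sigma\to_p0$ and
\[
\hat\Omega^{-1/2}\sqrt r(\hat\beta-\beta_0)\to_d\mathcal{N}(0,I_d).
\]
\end{itemize}
\end{corollary}

In parts (a) and (b), studentizing leaves the bound of Theorem \ref{t:oracle} unchanged. The choices in parts (a) and (c) depend on $r$ alone, while that in part (b) is infeasible. Part (c) covers all three examples, and so gives invariant robust inference under the assumptions of \citet{CJNa} with nothing added. In Example 2, $\lambda=r^{-1/2}$ gives the unconditional bound
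\[
\sup_t|\Pp[T\le t]-\Phi(t)|=O\big((n-K)^{-1/2}\big),
\]
since the expectation of $\Lambda\delta^2$ is then $O((n-K)^{-3/4})$.

\subsection{Sharpness}

The last theorem shows that the growth condition, the two rates, and the need to approximate $H$ are features of the problem.

\begin{theorem}\label{t:lower}
Let $d=1$, $\beta_0=0$ and $G=0$, and consider distributions satisfying Assumption PLM with $C_0=27$.
\begin{itemize}
\item[(a)] For every design, there is a distribution with $H=0$ under which $\Omega^{-1/2}\sqrt r\hat\beta$ is Student's $t$ with $r$ degrees of freedom. For every even $r\le n$, there are a design and a distribution with $H=0$ such that $\Pp[\hat\beta=\beta_0]\ge(2r)^{-1/2}$.
\item[(b)] There is a $c_0>0$ such that, for $r=k^3$ and any integer $k\ge6$, some design has the following property. For every function $\tilde\Sigma$ of $(MX,MY,Z)$, there is a distribution with $H=0$ under which $\Pp[|\tilde\Sigma-\Sigma|\ge c_0r^{-1/3}]\ge1/4$.
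\item[(c)] There are a sequence of designs with $M_{ii}=1/2+1/n$, and two sequences of distributions with $\delta\to1$, such that no function of $(X,MY,Z)$ is consistent for $\bar\Sigma$ under both.
\end{itemize}
\end{theorem}

By part (a), $r\to\infty$ is necessary for Theorem \ref{t:oracle} to deliver normality. Moreover, no choice of standard error improves on the order $r^{-1/2}$ uniformly over designs, because the $t$-statistic can have an atom of that size. Part (b) shows that (\ref{e:main2}) with $\lambda=r^{-1/3}$ is minimax rate optimal among invariant estimators when $\delta=0$. Part (c) confirms the difficulty noted by \citet{J22} in the framework of \citet{CJNb}, which does not require $H$ to be approximated. Corollary \ref{c:choice} shows that the difficulty is absent from the partially linear model.

\section{Conclusion}\label{s:conclusion}

For the series estimator of the partially linear model, the residual degrees of freedom play the role of the sample size. Once approximation errors are small, normality and consistent robust standard errors require only $r\to\infty$. The feasible $t$-statistic then attains the optimal Berry--Esseen rate.

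Some questions remain. We do not know whether a single feasible choice of $\lambda$ attains the bound of Theorem \ref{t:oracle} for all designs when $\delta>r^{-1/4}$. We have not treated dependence within clusters. Finally, $\hat\Sigma$ need not be positive semidefinite in finite samples, and we have not studied its performance by simulation.

\section{Appendix: Proofs}

We condition on $Z$ throughout and suppress this in the notation. We write $[\xi]$ for the diagonal matrix with diagonal $\xi$, $\xi^2$ for the entrywise square of a vector, $e_i$ for the coordinate vectors, $\langle\cdot,\cdot\rangle$ for the Frobenius inner product, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Symbols introduced inside a proof are local to it.\bigskip

\noindent\textbf{Proof of Lemma \ref{l:algebra}}. We have $\xi'A\xi=\|M[\xi]M\|^2\ge0$. Also $\xi'A\xi\le\sum_{i,j}M_{ij}^2\xi_i^2=\xi'D\xi$. Let $\bar A=D^{-1/2}AD^{-1/2}$, which is positive semidefinite with trace $r$. Then
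\begin{gather*}
AR=D^{1/2}\bar A(\bar A+\lambda I)^{-1}D^{-1/2},\qquad A-ARA=\lambda D^{1/2}\bar A(\bar A+\lambda I)^{-1}D^{1/2},\\
RAR=D^{-1/2}\bar A(\bar A+\lambda I)^{-2}D^{-1/2}\preceq\lambda^{-2}D^{-1}AD^{-1}.
\end{gather*}
All claims follow, using $D\preceq I$ and $A_{ii}=M_{ii}^2$.\qed

We next introduce some operators on $n\times n$ matrices. Let $\cP(N)=MNM$ and $\cD(N)=\dg(MNM)$. The adjoint of $\cD$ is $\cD^*(w)=M[w]M$, and $\cD\cD^*=A$. Put
\[
\cL=\cD^*R\cD,\qquad \cE=\cP-\cL.
\]
Note that $\cL=\cP\cL\cP$, and that $\cL(N)=\cL(N')$ is a symmetric matrix. The nonzero eigenvalues of $\cL$ are those of $RA$. Hence, as self-adjoint operators,
\begin{equation}\label{e:L}
0\preceq\cL\preceq\cP,\qquad 0\preceq\cE\preceq\cP,\qquad \tr\cL^2\le r/\lambda.
\end{equation}
We have $\cE([\xi])=M[\lambda RD\xi]M$, and Lemma \ref{l:algebra}(a) gives
\[
\|\cE([\xi])\|^2\le\langle[\xi],\cE([\xi])\rangle=\xi'(A-ARA)\xi\le\lambda r|\xi|_\infty^2.
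\]
Together these imply
\begin{equation}\label{e:op}
\|\cE([\xi])\|_{\mathrm{op}}\le\Lambda|\xi|_\infty.
\end{equation}

For a unit vector $\theta\in\mathbb{R}^d$, the matrix $\theta\theta'$ is a linear combination, with bounded coefficients, of finitely many fixed matrices $\vartheta\vartheta'$ with $\|\vartheta\|=1$. A moment bound for an expression that is quadratic in $\theta$, valid for each fixed $\theta$, therefore also holds with a supremum over $\theta$ inside the expectation. The same is true if there is a further factor linear in $\theta$. We refer to this as polarization.

\begin{lemma}\label{l:tools}
Let $W_1,\dots,W_n$ be independent, and let $\xi_i,\zeta_i$ be functions of $W_i$ with mean zero.

(a) If their fourth moments are at most $C$, then for nonrandom $w$ and $N$,
\[
\|w'\xi\|_4\le C\|w\|,\qquad \Big\|\sum_{i\ne j}N_{ij}\xi_i\zeta_j\Big\|_4\le C\|N\|,\qquad \Var[\xi'N\xi]\le C\|N\|^2.
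\]

(b) If $\E\xi_i^2\le C$ and $f_i$ is a function of $(W_j)_{j\ne i}$, then
\[
\E\Big(\sum_i\xi_if_i\Big)^2\le C\sum_i\Big(\E f_i^2+\sum_j\E\Var_j[f_i]\Big),
\]
where $\Var_j$ is the variance over $W_j$ alone. The right side is at most $C\sum_i\E f_i^2$ if every $f_i$ is a sum of terms that each involve at most two of the $W_j$.
\end{lemma}

\noindent\textbf{Proof}. By the Burkholder and Minkowski inequalities, martingale differences $m_i$ satisfy $\|\sum_im_i\|_4^2\le C\sum_i\|m_i\|_4^2$. This gives the first bound in (a). Applying it twice to the sums over $j<i$ and $j>i$ gives the second. The third follows by treating the diagonal separately.

For (b), let $f_i=\sum_Uf_{i,U}$ be the Hoeffding decomposition. The component of $\sum_i\xi_if_i$ indexed by $U$ is $\sum_{i\in U}\xi_if_{i,U\setminus\{i\}}$, with second moment at most $C|U|\sum_{i\in U}\E f_{i,U\setminus\{i\}}^2$. Sum over $U$ and use $\sum_U|U|\E f_{i,U}^2=\sum_j\E\Var_j[f_i]$.\qed

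In the next two lemmas, Assumption PLM holds and $v=V\theta$ for a fixed unit vector $\theta$. We write $\tau_i=\E v_i^2$, $\bar s_i=\E s_i$, $\tilde s_i=s_i-\bar s_i$, $m_i=\E[\tilde s_iv_i]$ and $\omega_i=\tilde s_iv_i-m_i$. The variables $\tau_i,s_i,m_i$ are bounded by $C$.

\begin{lemma}\label{l:bias}
For $\cF\in\{\cP,\cE\}$ we have $\Var[v'\cF(S)v]\le Cr$ and $\E\|\cF(S)v\|^2\le Cr$. Moreover, $\E[v'\cP(S)v]=r\theta'\Sigma\theta$ and $|\E[v'\cE(S)v]|\le C\lambda r$.
\end{lemma}

\noindent\textbf{Proof}. Let $F_i=\cF(e_ie_i')$ and $J_{ij}=e_j'F_ie_j$, so that $J=A$ if $\cF=\cP$ and $J=A-ARA$ if $\cF=\cE$. By (\ref{e:L}), $\|F_i\|\le M_{ii}$. For $|\xi|_\infty\le1$ we claim that
\begin{equation}\label{e:three}
\sum_i\|F_i\|^2\le r,\qquad \|J\xi\|^2\le\|\cF([\xi])\|^2\le r,\qquad \Big\|\sum_i\xi_iF_ie_i\Big\|^2\le r.
\end{equation}
The first two bounds follow from (\ref{e:L}) and $J\xi=\dg\cF([\xi])$. For the third, write $F_i=M[R_0De_i]M$, where $R_0=D^{-1}$ or $R_0=\lambda R$. Then $\sum_i\xi_iF_ie_i=M(R_0\odot M)D\xi$. In both cases $0\preceq R_0\preceq D^{-1}$, so the Schur product theorem gives $0\preceq R_0\odot M\preceq D^{-1}\odot M=I$. This proves (\ref{e:three}).

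Let $v^{(i)}=v-v_ie_i$ and $p=\sum_im_i(F_ie_i-J_{ii}e_i)$, so that $\|p\|^2\le Cr$. Then
\begin{align*}
v'\cF(S)v&=v'\cF([\bar s])v+\sum_i\tilde s_i\,v^{(i)\prime}F_iv^{(i)}+2\sum_i\omega_i\,e_i'F_iv^{(i)}+2p'v+\sum_iJ_{ii}\tilde s_iv_i^2,\\
\cF(S)v&=\cF([\bar s])v+\sum_i\tilde s_iF_iv^{(i)}+\sum_i\omega_iF_ie_i+\sum_im_iF_ie_i.
\end{align*}
By Lemma \ref{l:tools} and (\ref{e:three}), every term in the first line has variance at most $Cr$. For its second term, use
\[
\E(v^{(i)\prime}F_iv^{(i)})^2\le2(J\tau)_i^2+C\|F_i\|^2.
\]
Likewise, every term in the second line has expected squared norm at most $Cr$.

Finally, $\E[v'\cF(S)v]=\bar s'J\tau+\sum_iJ_{ii}\E[\tilde s_iv_i^2]$. For $J=A$ this equals $r\theta'\Sigma\theta$. For $J=A-ARA$ it is at most $C\lambda r$ in absolute value, since $0\preceq J\preceq\lambda D$.\qed

\begin{lemma}\label{l:B}
Let $1/r\le\lambda\le1$, $B_0=\cL(vv')$, and $w=V\vartheta$ for a fixed unit vector $\vartheta$. Then
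\begin{gather*}
\E\|B_0\|^2\le Cr/\lambda,\qquad \E\|\dg B_0\|^2\le Cr,\qquad \E\|B_0Mw\|+\E\|B_0SMw\|\le C(r+\sqrt r/\lambda),\\
\E\|B_0G\|\le C\sqrt r\|MG\|,\qquad \E|G'B_0G|\le C(1+\Lambda)\|MG\|^2.
\end{gather*}
\end{lemma}

\noindent\textbf{Proof}. Let $O=vv'-[v^2]$ and split $B_0=B_d+B_o$, where $B_d=\cL([v^2])$ and $B_o=\cL(O)$. By (\ref{e:L}) and $A\preceq D$,
\[
\E\|B_d\|^2\le\sum_iM_{ii}\E v_i^4\le Cr.
\]
This bounds the contribution of $B_d$ to the first, third and fourth inequalities. By Lemma \ref{l:tools}(a), $\|\langle N,O\rangle\|_4\le C\|N\|$ for every nonrandom $N$. Therefore
\[
\E\|B_o\|^2=\sum_{j,l}\E\langle\cL(e_je_l'),O\rangle^2\le C\tr\cL^2\le Cr/\lambda,
\]
which proves the first inequality. For the second, $\dg B_0=AR(Mv)^2$ and $\E(Mv)_i^4\le CM_{ii}^2$, so Lemma \ref{l:algebra}(c) applies.

For the third, write $B_o=M[\pi]M$, where $\pi_i=\langle\cD^*(Re_i),O\rangle$. Since $\|\cD^*(Re_i)\|^2=(RAR)_{ii}$, we have $\|\pi_i\|_4\le C/\lambda$. The vector $\zeta=MSMw$ has entries
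\[
\zeta_i=(M[\bar s]Mw)_i+\sum_{j\ne l}M_{ij}M_{jl}\tilde s_jw_l+\sum_jM_{ij}M_{jj}(\tilde s_jw_j-\bar m_j)+(MD\bar m)_i,
\]
where $\bar m_j=\E[\tilde s_jw_j]$. Each of the first three terms has $L^4$ norm at most $CM_{ii}^{1/2}$ by Lemma \ref{l:tools}(a), and $\|MD\bar m\|^2\le Cr$. Hence
\[
\E\|B_oSMw\|^2\le\sum_i\|\pi_i\|_4^2\|\zeta_i\|_4^2\le Cr/\lambda^2.
\]
The same argument applies with $I$ in place of $S$.

For the fourth, $\|\cL(N)\|^2\le\langle N,\cL(N)\rangle\le\lambda^{-1}\cD(N)'D^{-1}\cD(N)$, and so
\[
\E\|B_oG\|^2\le C\sum_l\|\cL(e_lG')\|^2\le\frac C\lambda\sum_{l,i}\frac{M_{il}^2(MG)_i^2}{M_{ii}}=\frac C\lambda\|MG\|^2\le Cr\|MG\|^2.
\]
For the fifth, $G'B_0G=v'\cL(GG')v$ has variance at most $C\|MG\|^4$. Its mean is $G'\cP([\tau])G-G'\cE([\tau])G$, to which (\ref{e:op}) applies.\qed

\noindent\textbf{Proof of Lemma \ref{l:moments}}. We have $\E\|MV\|^2\le Cr$ and $\|MH\|\le\sqrt r\delta$. Replacing $X$ by $V$ therefore changes $\hat\Gamma$ and $\bar\Sigma$ by at most $C\delta$ in expected norm. After this replacement, both are within $Cr^{-1/2}$ of their means $\Gamma$ and $\Sigma$ in expected norm, by Lemma \ref{l:tools}(a), Lemma \ref{l:bias} and polarization. Next,
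\[
\E\|X'MG\|\le\E\|V'MG\|+\|MH\|\|MG\|\le C\sqrt r(\delta+b).
\]
Finally, row $i$ of $MV$ has fourth moment at most $CM_{ii}^2$. Thus $\E(\sum_i\|\hat v_i\|^4)^{1/2}\le C\sqrt r+2\|MH\|^2$.\qed

In the proofs of Theorems \ref{t:oracle} and \ref{t:main} we may assume $\delta\le1$. Let
\[
\cG=\{\|\hat\Gamma-\Gamma\|\le1/(2C_0),\ \|X'MG\|\le\sqrt r\}.
\]
By Lemma \ref{l:moments} and Markov's inequality, $\Pp[\cG^c]\le C(r^{-1/2}+\delta+b)$. On $\cG$, the eigenvalues of $\hat\Gamma$ and $\bar\Sigma$ lie in $[1/C,C]$, and $\|MX\|+\|MV\|\le C\sqrt r$.\bigskip

\noindent\textbf{Proof of Theorem \ref{t:oracle}}. We use the theorem of \citet{B05}: if independent centered vectors $\xi_i\in\mathbb{R}^d$ have $\sum_i\Var[\xi_i]=I_d$, then the law of $\sum_i\xi_i$ differs from $\mathcal{N}(0,I_d)$ on every convex set by at most a universal constant times $d^{1/4}\sum_i\E\|\xi_i\|^3$.

Condition on $X$ in $\cG$ and take $\xi_i=(r\bar\Sigma)^{-1/2}\hat v_i\varepsilon_i$. The error is at most
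\[
Cr^{-3/2}\sum_i\|\hat v_i\|^3\le Cr^{-1}\Big(\sum_i\|\hat v_i\|^4\Big)^{1/2}.
\]
Up to this error on convex sets, $\Omega^{-1/2}\sqrt r(\hat\beta-\beta_0)$ is conditionally $\mathcal{N}(\mu,\Xi)$, where
\[
\mu=\Omega^{-1/2}\hat\Gamma^{-1}X'MG/\sqrt r,\qquad \Xi=\Omega^{-1/2}\hat\Gamma^{-1}\bar\Sigma\hat\Gamma^{-1}\Omega^{-1/2}.
\]
By Pinsker's inequality, the total variation distance from $\mathcal{N}(\mu,\Xi)$ to $\mathcal{N}(0,I_d)$ is at most $C(\|\mu\|+\|\Xi-I_d\|)$. On $\cG$, $\|\Xi-I_d\|\le C(\|\hat\Gamma-\Gamma\|+\|\bar\Sigma-\Sigma\|)$. Take expectations and apply Lemma \ref{l:moments}.\qed

\noindent\textbf{Proof of Lemma \ref{l:stein}}. Here $C$ depends only on $C_1$. We may assume $\gamma\le1/6$. By changing the signs of $a$ and $\mu$, it suffices to treat $t\ge0$.

\emph{Step 1: reduction.} Put
\[
W=a'\eta,\qquad q_i=\sum_{j\ne i}N_{ij}\eta_j,\qquad \nu_i^2=\sum_{j\ne i}N_{ij}^2,\qquad Q=\sum_i\eta_iq_i,
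\]
and $\xi_i=N_{ii}(\eta_i^2-1)+\ell_i\eta_i$. The squared denominator is $1+\Delta$, where
\[
\Delta=Q+U,\qquad U=\sum_i\xi_i+\tr N+\kappa-1.
\]
We have
\[
|a|_\infty^2\le\gamma,\qquad \sum_i\nu_i^2\le\gamma,\qquad \sum_i\E\xi_i^2\le\E U^2\le C\gamma^2,\qquad \E\Delta^2\le C\gamma.
\]
Fix a smooth $\psi$ with two bounded derivatives such that $|\psi|\le1/3$ and $\psi(x)=\sqrt{1+x}-1$ for $|x|\le1/2$. Let
\[
F=W+\mu-t\psi(\Delta).
\]
The event in the lemma coincides with $\{F\le t\}$ outside $\{|\Delta|>1/2\}$, which has probability at most $C\gamma$. If $t>\gamma^{-1/2}$, then $\Pp[F>t]\le\Pp[W>t/2]\le4\gamma$ and $1-\Phi(t)\le\gamma$. So assume $t\le\gamma^{-1/2}$.

\emph{Step 2: Stein's equation.} Let $f$ be the bounded solution of
\[
f'(x)-xf(x)=1(x\le t)-\Phi(t).
\]
By \citet[Lemma 2.3]{CGS11}, $0<f\le\min(1,1/t)$ and $xf(x)$ is increasing. For $x\le t$, $f(x)=\sqrt{2\pi}e^{x^2/2}\Phi(x)(1-\Phi(t))$. The function $xf(x)+1-\Phi(t)$ increases from $0$ to $1$, and $f'$ equals this function minus $1(x>t)$. Hence
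\[
\omega(x)=xf(x)+1-\Phi(t)+1(x>t)
\]
is nondecreasing, with $|f'|\le\omega\le2$ and $|f'(x)-f'(y)|\le|\omega(x)-\omega(y)|$. The formula for $f$ gives $\omega(t/2)\le C(1+t)^{-2}$. Also $\Pp[F>t/2]\le\Pp[W+\mu>t/6]\le C(1+t)^{-4}$, because $\E W^4\le C$. Thus
\begin{equation}\label{e:omega}
\|\omega(F)\|_2\le C(1+t)^{-2},\qquad \|\omega(F)\|_4\le C(1+t)^{-1}.
\end{equation}
Since $|\psi(x)-x/2|\le Cx^2$ and $tf\le1$,
\[
\big|\E[Ff(F)]-\E[(W-tQ/2)f(F)]\big|\le|\mu|+\E|U|+C\E\Delta^2\le C\gamma.
\]
It remains to bound $I=|\E f'(F)-\E[(W-tQ/2)f(F)]|$.

\emph{Step 3: exchangeable pairs.} Let $\eta^*$ be an independent copy of $\eta$. A superscript $i$ indicates that $\eta_i$ has been replaced by $\eta_i^*$. Put
\[
\zeta_i=\eta_i-\eta_i^*,\qquad c_i=a_i-tq_i/2,\qquad \alpha_i=\zeta_ic_i/2.
\]
Swapping $\eta_i$ and $\eta_i^*$ changes the sign of $\alpha_i$ and exchanges $F$ with $F^i$. Since $W-tQ/2=\sum_i\eta_ic_i$, it follows that
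\[
\E[(W-tQ/2)f(F)]=\sum_i\E[\alpha_i\{f(F)-f(F^i)\}].
\]
By monotonicity of $\omega$,
\[
|f(F)-f(F^i)-f'(F)(F-F^i)|\le(F-F^i)\{\omega(F)-\omega(F^i)\}.
\]
Using the swap once more,
\begin{equation}\label{e:I}
I\le\E\Big[\omega(F)\Big|1-\sum_i\alpha_i(F-F^i)\Big|\Big]+2\E\Big[\omega(F)\Big|\sum_i|\alpha_i|(F-F^i)\Big|\Big].
\end{equation}

\emph{Step 4: estimates.} Because $\Delta-\Delta^i=2\zeta_iq_i+\xi_i-\xi_i^i$, Taylor's theorem gives
\[
F-F^i=\zeta_i\{a_i-2t\psi'(\Delta)q_i\}-t\varrho_i,\qquad |\varrho_i|\le C(\zeta_i^2q_i^2+|\xi_i-\xi_i^i|).
\]
Substitute this into (\ref{e:I}), using $\big||c_i|-|a_i|\big|\le t|q_i|/2$. Each of the two absolute values is at most $C(I_1+I_2)$, where $I_2=t\sum_i|\alpha_i\varrho_i|$ and
\begin{align*}
I_1={}&\Big|1-\frac12\sum_ia_i^2\zeta_i^2\Big|+t\Big|\sum_ia_i\zeta_i^2q_i\Big|+t^2\sum_i\zeta_i^2q_i^2\\
&+\Big|\sum_i\zeta_i|\zeta_i|\,a_i|c_i|\Big|+t\Big|\sum_i\zeta_i|\zeta_i|\,|a_i|q_i\Big|.
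\end{align*}
We bound the five terms of $I_1$ in $L^2$, noting that $\sum_ia_i^2\nu_i^2\le\gamma^2$.
\begin{itemize}
\item The first is at most $C|a|_4^2\le C\gamma$.
\item In the second, write $\zeta_i^2=2+(\zeta_i^2-2)$. We have $\|\sum_ia_iq_i\|_2\le\|Na\|+\|\dg N\|\le\gamma$, and Lemma \ref{l:tools}(b) applies to the centered part. The bound is $Ct\gamma$.
\item The third is at most $Ct^2\sum_i\nu_i^2\le Ct^2\gamma$, since $\zeta_i$ and $q_i$ are independent.
\item In the fourth, $\zeta_i|\zeta_i|$ has mean zero and $\E\Var_j[|c_i|]\le t^2N_{ij}^2$. Lemma \ref{l:tools}(b) gives the bound $C\{\sum_ia_i^2(a_i^2+t^2\nu_i^2)\}^{1/2}\le C(1+t)\gamma$.
\item The fifth is at most $Ct\gamma$, again by Lemma \ref{l:tools}(b).
\end{itemize}
Thus $\|I_1\|_2\le C(1+t)^2\gamma$. By the H\"older and Cauchy--Schwarz inequalities,
\[
\|I_2\|_{4/3}\le t\sum_i\|\alpha_i\|_4\|\varrho_i\|_2\le Ct\sum_i(|a_i|+t\nu_i)(\nu_i^2+\|\xi_i\|_2)\le Ct(1+t\sqrt\gamma)\gamma\le Ct\gamma.
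\]
Combining these bounds with (\ref{e:omega}) and (\ref{e:I}) yields $I\le C\gamma$.\qed

\noindent\textbf{Proof of Theorem \ref{t:main}}. We may assume $\rho\le1$, and we note that $r^{-1/2}\le\rho$. The factor $1+\lambda$ in (\ref{e:est}) affects both conclusions by at most $C\lambda$, so we omit it.

\emph{Step 1: representation.} For a unit vector $\theta$, put
\[
v=V\theta,\qquad \bar h=MH\theta,\qquad u=Mv+\bar h,\qquad \sigma^2=u'Su,\qquad B=\cL(uu').
\]
Let $\Pi$ be the projection onto the columns of $MX$, and let $\tilde B=(I-\Pi)B(I-\Pi)$. Since $B=M[Ru^2]M$ and $\hat\varepsilon=(I-\Pi)M(\varepsilon+G)$,
\[
r\theta'\hat\Sigma\theta=(\varepsilon+G)'\tilde B(\varepsilon+G).
\]
On $\cG$, the choice $\theta=\hat\Gamma^{-1}c/\|\hat\Gamma^{-1}c\|$ gives $T=u'(\varepsilon+G)/(r\theta'\hat\Sigma\theta)^{1/2}$. Conditionally on $X$, this is the ratio in Lemma \ref{l:stein}, with $\eta=S^{-1/2}\varepsilon$ and
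\[
a=\frac{S^{1/2}u}{\sigma},\quad N=\frac{S^{1/2}\tilde BS^{1/2}}{\sigma^2},\quad \ell=\frac{2S^{1/2}\tilde BG}{\sigma^2},\quad \mu=\frac{u'G}{\sigma},\quad \kappa=\frac{G'\tilde BG}{\sigma^2}.
\]
For a nonnegative quantity $\chi(\theta)$, write $\chi\lesssim x$ if $\E[1_\cG\sup_{\|\theta\|=1}\chi(\theta)]\le Cx$. Since $\Pp[\cG^c]\le C\rho$, inequality (\ref{e:main1}) follows once we show that $\gamma\lesssim\rho$.

\emph{Step 2: bounds for $B$.} Split $B=B_0+B_1$, where $B_0=\cL(vv')$ and $B_1=\cL(2v\bar h'+\bar h\bar h')$. On $\cG$, (\ref{e:L}) gives
\[
\|B_0\|\le Cr,\qquad \|B_1\|\le C\sqrt r\|MH\|\le Cr\delta.
\]
Lemma \ref{l:B} and polarization then yield
\begin{align*}
\|B\|^2&\lesssim r/\lambda+r^2\delta^2\le Cr^2\rho,\\
\|\dg B\|&\lesssim\sqrt r+r\delta\le Cr\rho,\\
\|BSu\|+\|BMX\|&\lesssim r+\sqrt r/\lambda+r^{3/2}\delta\le Cr^{3/2}\rho,\\
\|BG\|&\lesssim\sqrt r\|MG\|+\sqrt r\|MH\|\|MG\|\le Cr\rho.
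\end{align*}
Next, $G'B_1G=2\bar h'\cL(GG')v+\bar h'\cL(GG')\bar h$, and $\|\cL(GG')\|\le\|MG\|^2$. Hence
\[
|G'BG|\lesssim(1+\Lambda)\|MG\|^2+\|MH\|\|MG\|^2+\|MH\|^2\|MG\|^2\le r\{(1+\Lambda)\delta^2+b\delta+b^2\}\le Cr\rho.
\]
Finally, self-adjointness of $\cE$ gives
\[
\sigma^2-\tr(BS)=\langle S,\cE(uu')\rangle=v'\cE(S)v+2\bar h'\cE(S)v+\bar h'\cE(S)\bar h.
\]
By Lemma \ref{l:bias} and (\ref{e:op}),
\[
|\sigma^2-\tr(BS)|\lesssim\lambda r+\sqrt r+r\delta+\Lambda r\delta^2\le Cr\rho.
\]

\emph{Step 3: passing to $\tilde B$.} On $\cG$ we have $\|\Pi G\|\le C$ and $\|B\Pi\|\le C\|BMX\|/\sqrt r$, so $\|B\Pi\|\lesssim r\rho$. The matrix $\tilde B-B$ has rank at most $2d$ and norm at most $2\|B\Pi\|$. Also $\|\tilde B\|\le\|B\|$. It follows that, on $\cG$,
\begin{gather*}
\|\dg(\tilde B-B)\|+|\tr((\tilde B-B)S)|+r^{-1/2}\|(\tilde B-B)Su\|\le C\|B\Pi\|,\\
\|\tilde BG\|+|G'(\tilde B-B)G|\le C(\|BG\|+\|B\Pi\|).
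\end{gather*}
Since $r/C\le\sigma^2\le Cr$ on $\cG$, Step 2 now gives
\[
\|N\|^2+\|Na\|+\|\dg N\|+\|\ell\|+|\tr N+\kappa-1|\lesssim\rho.
\]
Lemma \ref{l:moments} gives $|a|_4^2+|\mu|\lesssim\rho$. This proves (\ref{e:main1}).

\emph{Step 4: the variance estimator.} For fixed $\theta$, we have
\[
\theta'\hat\Sigma\theta/\theta'\bar\Sigma\theta=\eta'N\eta+\ell'\eta+\kappa.
\]
Given $X$, the mean absolute deviation of this ratio from one is at most $C(\|N\|+\gamma)$. By Step 2, $\|N\|\lesssim(\lambda r)^{-1/2}+\delta$. Polarization and Lemma \ref{l:moments} give (\ref{e:main2}).\qed

\noindent\textbf{Proof of Corollary \ref{c:choice}}. If $\min_iM_{ii}\ge1/2$, then $D^{-1}A+\lambda I$ has diagonal entries $M_{ii}+\lambda$ and off-diagonal row sums $1-M_{ii}$. It is diagonally dominant with margin $\lambda$. Hence $\lambda RD=\lambda(D^{-1}A+\lambda I)^{-1}$ has absolute row sums at most one, and $\Lambda\le1$. In the other cases use $\Lambda\le\sqrt{\lambda r}$. Parts (a) and (b) then follow from (\ref{e:main1}). Part (c) follows from (\ref{e:main2}), Lemma \ref{l:moments} and Theorem \ref{t:oracle}.\qed

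\noindent\textbf{Proof of Theorem \ref{t:lower}}. Any projection $M$ is a design: take $z_i=i$ and let the columns of $P_K$ span the null space of $M$. In all examples below, the variables $v_i$ and $\varepsilon_i$ are mutually independent.

\emph{Part (a).} If $v_i$ and $\varepsilon_i$ are standard normal, then $\Omega=1$, and $\sqrt r\hat\beta=\sqrt r\,V'M\varepsilon/V'MV$ has the stated law. For the second claim, let $M$ project onto the first $r$ coordinates, and let $v_i,\varepsilon_i$ be uniform random signs. Then $\Pp[\hat\beta=0]=\binom{r}{r/2}2^{-r}\ge(2r)^{-1/2}$.

\emph{Part (b).} Take $k^2$ blocks, each with $k(k-1)$ observations indexed by $(p,q,\pm)$, $1\le p<q\le k$. Let $U$ have rows $(e_p\pm e_q)'/\sqrt{2(k-1)}$, so that $U'U=I_k$. Put $M=I_{k^2}\otimes UU'$, which has rank $r=k^3$.

Fix a small $c\in(0,1/2]$. For $\varsigma\in\{-1,1\}$, define a prior as follows. Independently in each block, draw a uniform $\iota\in\{0,1\}$ and uniform signs $\omega_{pq}$. Let $v_{pq\pm}$ and $\varepsilon_{pq\pm}$ be centered normal with variances $1\pm c\iota\omega_{pq}$ and $1\pm\varsigma c\iota\omega_{pq}$. Let $E$ be the symmetric matrix with zero diagonal and $E_{pq}=c\omega_{pq}/(k-1)$, so that $\|E\|^2\le2c^2$. In each block, the data $(MX,MY)$ are equivalent to
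\[
U'v\sim\mathcal{N}(0,I+\iota E),\qquad U'\varepsilon\sim\mathcal{N}(0,I+\varsigma\iota E).
\]
Summing $\tr\{(I+\iota E)(I+\varsigma\iota E)\}$ over blocks gives
\[
\Sigma=1+\varsigma c^2\bar\iota/(k-1),
\]
where $\bar\iota$ is the average of the $\iota$'s. By Chebyshev's inequality, $\Pp[\bar\iota<1/4]\le4/k^2\le1/8$.

After mixing over the prior, one block has density $(1+L_\varsigma)/2$ relative to $\mathcal{N}(0,I_{2k})$, where $L_\varsigma$ is the density given $\iota=1$. The squared Hellinger distance between the two block laws is thus at most the second moment of $L_1-L_{-1}$ under $\mathcal{N}(0,I_{2k})$. Let $\tilde E$ be an independent copy of $E$. The likelihood ratios of $\mathcal{N}(0,I+E)$ and $\mathcal{N}(0,I+\tilde E)$ relative to $\mathcal{N}(0,I)$ have inner product $\det(I-E\tilde E)^{-1/2}$. By symmetry of the law of $\tilde E$, the second moment equals
\[
\E\big\{\det(I-E\tilde E)^{-1/2}-\det(I+E\tilde E)^{-1/2}\big\}^2.
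\]
Since $\|E\tilde E\|\le1/2$ and $|\tr E\tilde E|\le1/2$, expanding the logarithm of the determinant bounds this by
\[
C\,\E\{(\tr E\tilde E)^2+\|E\tilde E\|^4\}\le Cc^4/k^2.
\]
The last inequality holds because $\E(\tr E\tilde E)^2=2c^4k/(k-1)^3$, and each entry of $E\tilde E$ has $L^4$ norm at most $Cc^2k^{-3/2}$.

Summing over the $k^2$ blocks, the two mixtures have squared Hellinger distance at most $Cc^4$. Choose $c$ so that their total variation distance is at most $1/4$. Then either $\tilde\Sigma\le1$ has probability at least $3/8$ under $\varsigma=1$, or $\tilde\Sigma>1$ has probability at least $3/8$ under $\varsigma=-1$. Under that prior, $|\tilde\Sigma-\Sigma|\ge c^2/(4k)$ with probability at least $1/4$. The same is then true for some distribution in its support.

\emph{Part (c).} Let $n=2m$, and let $M$ project onto the span of the constant vector and the vectors $e_{2j-1}-e_{2j}$, $j=1,\dots,m$. Then $r=m+1$ and $M_{ii}=1/2+1/n$. Take $H=(1,0,1,0,\dots)'$, so that $MH=H$ and $\delta\to1$. Let $v_i$ be standard normal. For $\varsigma\in\{-1,1\}$, let $\varepsilon_i$ be centered normal with variance $2+\varsigma$ for odd $i$ and $2-\varsigma$ for even $i$. Then
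\[
\bar\Sigma=\frac{H'SH+\tr(MS)}{r}+o_p(1)\to_p4+\varsigma.
\]
The law of $X$ does not depend on $\varsigma$, and $X$ is independent of $MY$. Observing $MY$ is equivalent to observing the differences $\Delta_j=\varepsilon_{2j-1}-\varepsilon_{2j}$ and the sum $\sum_i\varepsilon_i$. The differences are i.i.d.\ $\mathcal{N}(0,4)$ under both values of $\varsigma$. Given them, the sum is $\mathcal{N}(\varsigma\sum_j\Delta_j/2,\,3m)$. The Kullback--Leibler divergence between the two laws of $(X,MY)$ is therefore
\[
\E\Big(\sum_j\Delta_j\Big)^2\Big/(6m)=2/3.
\]
By Pinsker's inequality, their total variation distance is at most $3^{-1/2}<1$. No statistic can then converge in probability to $5$ under one law and to $3$ under the other.\qed

\begin{thebibliography}{99}

\bibitem[Bentkus(2005)]{B05} Bentkus, V. (2005): ``A Lyapunov-Type Bound in $\mathbb{R}^d$,'' \emph{Theory of Probability and Its Applications}, 49, 311--323.

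\bibitem[Cattaneo, Jansson, and Newey(2018a)]{CJNa} Cattaneo, M. D., M. Jansson, and W. K. Newey (2018a): ``Alternative Asymptotics and the Partially Linear Model with Many Regressors,'' \emph{Econometric Theory}, 34, 277--301. First posted on arXiv in May 2015.

\bibitem[Cattaneo, Jansson, and Newey(2018b)]{CJNb} Cattaneo, M. D., M. Jansson, and W. K. Newey (2018b): ``Inference in Linear Regression Models with Many Covariates and Heteroscedasticity,'' \emph{Journal of the American Statistical Association}, 113, 1350--1361.

\bibitem[Chen, Goldstein, and Shao(2011)]{CGS11} Chen, L. H. Y., L. Goldstein, and Q.-M. Shao (2011): \emph{Normal Approximation by Stein's Method}, Springer.

\bibitem[Chen(2026)]{Chen26} Chen, Y. (2026): ``Robust Variance Estimation in Linear Regression: A Projection-Geometry Perspective,'' arXiv:2609.01804.

\bibitem[Dobriban, Su, Yang, and Zhang(2018)]{DSYZ} Dobriban, E., W. J. Su, Y. Yang, and Z. Zhang (2018): ``Robust Inference Under Heteroskedasticity via the Hadamard Estimator,'' arXiv:1807.00347, revised version.

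\bibitem[Donald and Newey(1994)]{DN94} Donald, S. G., and W. K. Newey (1994): ``Series Estimation of Semilinear Models,'' \emph{Journal of Multivariate Analysis}, 50, 30--40.

\bibitem[Hartley, Rao, and Kiefer(1969)]{HRK69} Hartley, H. O., J. N. K. Rao, and G. Kiefer (1969): ``Variance Estimation with One Unit per Stratum,'' \emph{Journal of the American Statistical Association}, 64, 841--851.

\bibitem[Jochmans(2022)]{J22} Jochmans, K. (2022): ``Heteroscedasticity-Robust Inference in Linear Regression Models with Many Covariates,'' \emph{Journal of the American Statistical Association}, 117, 887--896.

\bibitem[Kline, Saggio, and S{\o}lvsten(2020)]{KSS20} Kline, P., R. Saggio, and M. S{\o}lvsten (2020): ``Leave-Out Estimation of Variance Components,'' \emph{Econometrica}, 88, 1859--1898.

\bibitem[Lei, Bickel, and El Karoui(2018)]{LBE18} Lei, L., P. J. Bickel, and N. El Karoui (2018): ``Asymptotics for High Dimensional Regression M-Estimates: Fixed Design Results,'' \emph{Probability Theory and Related Fields}, 172, 983--1079. Section numbers refer to arXiv:1612.06358.

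\bibitem[Leung, Shao, and Zhang(2023)]{LSZ23} Leung, D., Q.-M. Shao, and L. Zhang (2023): ``Another Look at Stein's Method for Studentized Nonlinear Statistics with an Application to U-Statistics,'' arXiv:2301.02098.

\bibitem[MacKinnon and White(1985)]{MW85} MacKinnon, J. G., and H. White (1985): ``Some Heteroskedasticity-Consistent Covariance Matrix Estimators with Improved Finite Sample Properties,'' \emph{Journal of Econometrics}, 29, 305--325.

\bibitem[Robins, Li, Tchetgen, and van der Vaart(2008)]{RLTV08} Robins, J., L. Li, E. Tchetgen, and A. van der Vaart (2008): ``Higher Order Influence Functions and Minimax Estimation of Nonlinear Functionals,'' \emph{IMS Collections}, 2, 335--421.

\bibitem[Shao and Zhang(2019)]{SZ19} Shao, Q.-M., and Z.-S. Zhang (2019): ``Berry--Esseen Bounds of Normal and Nonnormal Approximation for Unbounded Exchangeable Pairs,'' \emph{Annals of Probability}, 47, 61--108.

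\end{thebibliography}

\end{document}
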